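\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\al}{\alpha}
\newcommand{\td}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}_f}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}
\title[Hypersurfaces with few automorphisms: a short proof]{A short proof that certain degenerate real hypersurfaces in $\C^2$ have few automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ebenfelt, Lamel and Zaitsev on the stability group of a real hypersurface in $\C^2$ with at least two invariant pairs. It includes the Lie group structure, the sharp bounds on dimension and cardinality, and the order of jet determination. The proof rests on one congruence modulo a monomial ideal and needs no normal form. The same congruence also yields their complete formal normal form.
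\end{abstract}
\maketitle

\section{Introduction}

The stability group of a real-analytic hypersurface $M\subset\C^2$ at a point $p$ consists of the biholomorphic germs that fix $p$ and preserve $M$. It lies in the group $\Aut(M,p)$ of invertible formal maps with the same properties. Since Poincar\'e \cite{Po} one expects these groups to be trivial for most $M$, and the problem is to recognize this from a defining equation.

At Levi nondegenerate points one can use the normal form of Chern and Moser \cite{CM}. At degenerate points of finite type, Kol\'a\v r constructed normal forms and classified the stability groups \cite{K1,K2}. At points of infinite type, the automorphisms of a Levi nonflat hypersurface are still determined by a finite jet \cite{ELZ03}, and normal forms are known for particular classes \cite{ELZ17,EKL}.

Ebenfelt, Lamel and Zaitsev \cite{ELZ} found a criterion that covers finite and infinite type at once. They attach to $(M,p)$ a set $\Lambda_M\subset\N^3$. If it has at least two elements, and $n\ne\al$ for one element $(\al,n,\mu)$, then $\Aut(M,p)$ is a Lie group of dimension at most one. The group is finite unless $\Lambda_M$ satisfies an explicit arithmetic relation. They deduce this from a formal normal form. The bulk of the work is \cite[Proposition~13]{ELZ}, a long case analysis that follows the Taylor coefficients of an arbitrary map through the mapping equation. We know of no other proof in this generality.

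The proof below avoids that analysis. We write the mapping equation as a single identity, \eqref{E:key}, and go beyond its leading term only for maps that agree with the identity to a given order. For these maps all error terms fall into one monomial ideal (Proposition~\ref{P:basic}), so no remainders have to be tracked. Applying this to the first nontrivial term of an automorphism determines the stability group directly. The normal form becomes a second, independent application.

The statements, the invariants, the transformation rule \eqref{E:rule}, the normalization conditions and the determinant \eqref{E:D} are all due to \cite{ELZ}. Congruence modulo the ideal $J(\al,\mu)$ below also appears there, in the proof of the transformation rule. Order by order normalization follows \cite{CM}, and Kol\'a\v r \cite{K2} likewise uses a second term of the defining equation to exclude nonlinear automorphisms. The real iterates used in Section~\ref{S:group} are classical; see \cite{L}. No result of these papers is assumed. We quote only the existence of normal coordinates and the fact that a closed subgroup of a Lie group is a Lie subgroup.

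Section~\ref{S:main} contains the definitions and the main theorem. Section~\ref{S:transf} proves the transformation rule and the basic congruence. The main theorem is proved in Section~\ref{S:group}, and the normal form in Section~\ref{S:nf}.

\section{Main results}\label{S:main}

All power series are formal, and a real-analytic hypersurface is identified with the formal one it defines. We write $\bar h$ for the series $h$ with conjugated coefficients, and $O(w^j)$ for a multiple of $w^j$. The Lie group of invertible $k$-jets fixing $p$ is denoted by $J^k_p(\C^2)$.

Every formal real hypersurface $(M,p)$ in $\C^2$ has \emph{normal coordinates} \cite[\S4.2]{BER}. These are formal coordinates $(z,w)$ centered at $p$ in which $M$ is given by
\[
\imag w=\varphi(z,\bar z,\real w),\qquad \varphi(z,0,\tau)=\varphi(0,\chi,\tau)=0,
\]
where $\varphi(z,\chi,\tau)=\bar\varphi(\chi,z,\tau)$. For $h\in\C[[z,\chi,\tau]]$, let $h_{\beta,\nu}(\chi)$ be the coefficient of $z^\beta\tau^\nu$. Order the exponents by
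\[
(\beta,\nu)\preceq(\al,\mu)\iff \beta+\nu\le\al+\mu\ \text{ and }\ \nu\le\mu .
\]

\begin{defin}[\cite{ELZ}]
The \emph{invariant pairs} of $M$ are the minimal elements of $\{(\al,\mu):\varphi_{\al,\mu}\ne0\}$. The set $\Lambda_M$ consists of the triples $(\al,n,\mu)$ for which $(\al,\mu)$ is an invariant pair and $n$ is the order of vanishing of $\varphi_{\al,\mu}$ at $0$.
\end{defin}

Here $n\ge\al\ge1$: by reality $\varphi_{n,\mu}\ne0$, so $n<\al$ would contradict minimality. Two distinct invariant pairs are incomparable, and therefore differ in both entries. Our hypothesis is
\begin{equation}\label{E:hyp}
\#\Lambda_M\ge2,\quad\text{and $n\neq\al$ for some fixed $(\al,n,\mu)\in\Lambda_M$.}
\end{equation}

\begin{defin}
Let $\kappa$ be a positive integer. We call $M$ \emph{resonant of order $\kappa$} if every other triple $(\al',n',\mu')\in\Lambda_M$ satisfies $\al'+n'\ne\al+n$ and
\begin{equation}\label{E:frac}
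\frac{(\al'+n')\mu-(\al+n)\mu'}{(\al'+n')-(\al+n)}=\kappa .
\end{equation}
If there is no such $\kappa$, we call $M$ \emph{nonresonant}.
\end{defin}

We also put
\[
N_M=\{(\lambda,r)\in{\sf U}(1)\times\{\pm1\}:\ \lambda^{n'-\al'}r^{\mu'-1}=1\text{ for all }(\al',n',\mu')\in\Lambda_M\}.
\]
The equation for $(\al,n,\mu)$ alone shows that $\#N_M\le2(n-\al)$. The main theorem is \cite[Theorem~1]{ELZ}.

\begin{thm}\label{T:main}
Let $(M,p)$ be a real-analytic or formal hypersurface in $\C^2$ satisfying \eqref{E:hyp}. Then jet evaluation embeds $\Aut(M,p)$ in some $J^k_p(\C^2)$ as a closed Lie subgroup of real dimension at most one. More precisely:
\begin{enumerate}
\item[(a)] If $M$ is nonresonant, one can take $k=1$, and the map $(F,G)\mapsto(F_z(0),G_w(0))$ embeds $\Aut(M,p)$ in $N_M$. In particular, $\#\Aut(M,p)\le2(n-\al)$.
\item[(b)] If $M$ is resonant of order $\kappa$, one can take $k=\kappa$.
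\end{enumerate}
\end{thm}

The triviality criterion \cite[Theorem~3]{ELZ} follows from it.

\begin{cor}\label{C:trivial}
Let $\Lambda$ be the invariant set of a nonresonant hypersurface satisfying \eqref{E:hyp}. Then $\Aut(M,p)=\{\id\}$ for all $M$ with $\Lambda_M=\Lambda$ if and only if, as $(\al',n',\mu')$ ranges over $\Lambda$, the numbers $n'-\al'$ have greatest common divisor $1$, some $\mu'$ is even, and some $n'-\al'+\mu'$ is even.
\end{cor}

The normal form is stated as Theorem~\ref{T:nf} in the last section.

We now rephrase the two definitions. First, $M$ is resonant of order $j$ if and only if the system
\begin{equation}\label{E:system}
(\al'+n')\,x+(\mu'-j)\,y=0\quad\text{for all }(\al',n',\mu')\in\Lambda_M
\end{equation}
has a nonzero solution $(x,y)\in\R^2$. Indeed, such a solution exists exactly when all the determinants
\begin{equation}\label{E:D}
(\al+n)(\mu'-j)-(\al'+n')(\mu-j)
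\end{equation}
vanish. For $\mu'\ne\mu$, the vanishing of \eqref{E:D} means that $\al'+n'\ne\al+n$ and that the quotient in \eqref{E:frac} equals $j$.

Second, consider in $\C[[z,\chi,\tau]]$ the ideals
\[
\m=(z,\tau),\qquad J(\al,\mu)=\m^{\al+\mu+1}+(\tau^{\mu+1}).
\]
Note that $\chi\notin\m$. A series $h$ lies in $J(\al,\mu)$ exactly when $h_{\beta,\nu}=0$ for all $(\beta,\nu)\preceq(\al,\mu)$. Solve the equation of $M$ for $w$, obtaining
\[
w=Q(z,\bar z,\bar w),\qquad Q(z,\chi,\tau)=\tau+q(z,\chi,\tau).
\]
Then $q=2i\varphi(z,\chi,\tau+q/2)$. By Taylor's formula, $(1-v)q=2i\varphi$ for some $v$ divisible by $z\chi$. Hence $q$ is divisible by $z\chi$, and $(\al,\mu)$ is an invariant pair if and only if
\begin{equation}\label{E:pair}
q\equiv a(\chi)z^\al\tau^\mu \mod J(\al,\mu)\qquad\text{for some } a\ne0 .
\end{equation}
In that case $a=q_{\al,\mu}=2i\varphi_{\al,\mu}$. If $q_{1,0}\ne0$, then $(1,0)$ is the only invariant pair. Thus \eqref{E:hyp} implies $q\in\m^2$, or equivalently $q\in z\m$.

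\section{Invariant pairs and their transformation}\label{S:transf}

In this section $M$ and $M'$ are given in normal coordinates by $q$ and $q'$, with $q'\in\m^2$, and $(\al,\mu)$ denotes an arbitrary invariant pair. Let $H=(F,G)$ be an invertible formal map sending $(M,0)$ to $(M',0)$. This means that
\begin{equation}\label{E:map}
G(z,Q)=\bar G(\chi,\tau)+\sigma q',
\end{equation}
where $\sigma$ is the substitution
\[
\sigma h=h\bigl(F(z,Q),\bar F(\chi,\tau),\bar G(\chi,\tau)\bigr).
\]
Throughout we write $\lambda=F_z(0)$ and $r=G_w(0)$.

\subsection{The transformation rule}

\begin{lem}\label{L:G}
If $F(0,w)=O(w^j)$ with $j\ge1$, then $G(z,w)=\bar G(0,w)+O(w^{j+1})$. Thus the coefficients of $w,\dots,w^j$ in $G$ are real constants. In particular, $G=rw+O(w^2)$ with $r\in\R^*$, and $\lambda\neq0$.
\end{lem}

\begin{proof}
At $z=0$, equation \eqref{E:map} reads
\[
G(0,\tau)-\bar G(\chi,\tau)=q'\bigl(F(0,\tau),\bar F(\chi,\tau),\bar G(\chi,\tau)\bigr).
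\]
Setting $\tau=0$ gives $\bar G(\chi,0)=0$. Since $q'\in z\m$, the right side is then $O(\tau^{j+1})$. For the last assertion, take $j=1$ and use that $H$ is invertible.
\end{proof}

It follows that $\sigma$ preserves $\m$ and $(\tau)$, and hence every $J(\beta,\nu)$. Let $\pi$ be the projection that deletes all monomials not divisible by $z\chi$. It preserves every monomial ideal. Write
\[
G(z,Q)-G(z,\tau)=uq,\qquad u=\int_0^1G_w(z,\tau+tq)\,dt\equiv r\mod\m .
\]
The projection $\pi$ fixes $uq$ and kills $G(z,\tau)$ and $\bar G(\chi,\tau)$. Applying it to \eqref{E:map} gives
\begin{equation}\label{E:key}
uq=\pi\sigma q'.
\end{equation}

\begin{prop}\label{P:rule}
We have $q\in\m^2$ and $\Lambda_M=\Lambda_{M'}$. For every invariant pair,
\begin{equation}\label{E:rule}
q_{\al,\mu}(\chi)=\lambda^\al r^{\mu-1}\,q'_{\al,\mu}\bigl(\bar F(\chi,0)\bigr).
\end{equation}
\end{prop}

\begin{proof}
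Since $u$ is a unit, \eqref{E:key} gives $q\in\m^2$. Hence $\sigma z\equiv\lambda z+F_w(0)\tau$ and $\sigma\tau\equiv r\tau$ modulo $\m^2$, while $\sigma\chi\equiv\bar F(\chi,0)$ modulo $\m$. If $(\al,\mu)$ is an invariant pair of $M'$, then \eqref{E:pair} for $q'$ and \eqref{E:key} give
\[
uq\equiv q'_{\al,\mu}\bigl(\bar F(\chi,0)\bigr)(\lambda z)^\al(r\tau)^\mu\mod J(\al,\mu).
\]
Dividing by $u$ shows that $(\al,\mu)$ is an invariant pair of $M$ and that \eqref{E:rule} holds. The order $n$ is preserved because $\lambda\ne0$. So $\Lambda_{M'}\subset\Lambda_M$, and $H^{-1}$ gives the reverse inclusion.
\end{proof}

For $k\ge1$, let $\cG_k$ be the set of maps of the form
\begin{equation}\label{E:Gk}
H(z,w)=\bigl(z+w^kf(z,w),\ w+w^{k+1}g(z,w)\bigr).
\end{equation}
These sets decrease, and their intersection is $\{\id\}$.

\begin{lem}\label{L:start}
If $\lambda=r=1$ and $q_{\al,\mu}=q'_{\al,\mu}$ for some invariant pair, then $H\in\cG_1$.
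\end{lem}

\begin{proof}
By Lemma~\ref{L:G} we need only show that $F(z,0)=z$. By \eqref{E:rule}, the series $a=q_{\al,\mu}=a_0\chi^n+\cdots$ satisfies $a(\bar F(\chi,0))=a(\chi)$. If $\bar F(\chi,0)=\chi+c\chi^m+\cdots$ with $m\geq2$ and $c\ne0$, the two sides would differ by $na_0c\chi^{n+m-1}+\cdots\neq0$.
\end{proof}

\subsection{The basic congruence}

If $H\in\cG_k$, then \eqref{E:rule} gives $q_{\al,\mu}=q'_{\al,\mu}$ for all invariant pairs. The next proposition finds the first coefficient that $H$ changes along the chain
\begin{equation}\label{E:chain}
(\al,\mu)\prec(\al-1,\mu+1)\prec(\al,\mu+1)\prec(\al-1,\mu+2)\prec\cdots.
\end{equation}

\begin{prop}\label{P:basic}
Let $H$ have the form \eqref{E:Gk}, let $(\al,\mu)$ be an invariant pair, and put $a=q_{\al,\mu}$ and $\dot a=da/d\chi$.
\begin{enumerate}
\item[(i)] Modulo $J(\al-1,\mu+k)$,
\[
q-q'\equiv\begin{cases}\al f(0)\,a\,z^{\al-1}\tau^{\mu+k}&\text{if }\al>1,\\ 0&\text{if }\al=1.\end{cases}
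\]
\item[(ii)] If $f(0)=0$, then $s:=g(z,0)$ is a real constant. With $b:=f_z(0)$ we have, modulo $J(\al,\mu+k)$,
\[
q-q'\equiv\Bigl[\bigl(\al b+(\mu-k-1)s\bigr)a+\bar f(\chi,0)\,\dot a\Bigr]z^\al\tau^{\mu+k}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The claim about $s$ is Lemma~\ref{L:G} with $j=k+1$. Put $d=\al+\mu$, and let $\delta=0$ in case (i) and $\delta=1$ in case (ii). In both cases we work modulo
\[
I=\m^{d+k+\delta}+(\tau^{\mu+k+1}).
\]
From \eqref{E:Gk} we read off
\begin{equation}\label{E:incr}
\begin{aligned}
\sigma z-z&\in Q^k\m^\delta,&\qquad \sigma\chi-\chi&\in(\tau^k),\\
\sigma\tau-\tau&\in(\tau^{k+1}),& u-1&\in(\tau,Q)^k .
\end{aligned}
\end{equation}
For $\beta<\al$ we have $(\beta,0)\prec(\al,\mu)$, so $q_{\beta,0}=0$. Thus $Q\in(\tau,z^\al)$. Consequently $(\tau,Q)^k\subset(\tau^k)+\m^{\al+k-1}$, and
\begin{equation}\label{E:incl}
\tau^{\mu+1}\,\m^\delta\,(\tau,Q)^k\subset I .
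\end{equation}

Put $P=az^\al\tau^\mu$, and rewrite \eqref{E:key} as
\begin{equation}\label{E:diff}
q-q'=\pi(\sigma q'-q')-(u-1)q .
\end{equation}
We claim that, modulo $I$, both $q'$ and $q$ may be replaced by $P$ on the right.

By \eqref{E:pair}, $q'-P=R+\tau^{\mu+1}S$ with $R\in\m^{d+1}$. The derivatives $\partial_z$ and $\partial_\tau$ lower the $\m$-adic order by at most one, and $\partial_\chi$ does not lower it. So by \eqref{E:incr} and Taylor's formula, $\sigma-1$ raises this order by at least $k+\delta-1$. Hence $\sigma R-R\in I$. Next,
\[
\sigma(\tau^{\mu+1}S)-\tau^{\mu+1}S\equiv\tau^{\mu+1}(\sigma S-S)\mod(\tau^{\mu+k+1}).
\]
By \eqref{E:incr} we have $\sigma S-S\in Q^k\m^\delta+(\tau^k)$, so this difference lies in $I$ by \eqref{E:incl}. Finally, $q-P$ lies in $J(\al,\mu)$ and is divisible by $z$, so it lies in $\m^{d+1}+\tau^{\mu+1}\m$. Then \eqref{E:incr} and \eqref{E:incl} give $(u-1)(q-P)\in I$. This proves the claim.

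Since $q\in\m^2$, we have $Q^k\equiv\tau^k$ and $u-1\equiv(k+1)g(0)\tau^k$ modulo $\m^{k+1}$. Thus \eqref{E:diff} becomes
\begin{equation}\label{E:P}
q-q'\equiv\pi(\sigma P-P)-(k+1)g(0)\,\tau^kP\mod I,
\end{equation}
and it remains to expand $\sigma P$.

In case (i), $\tau^kP\in I$ and
\[
\sigma P\equiv a\,\bigl(z+f(0)\tau^k\bigr)^\al\tau^\mu\mod\m^{d+k}.
\]
Hence $\sigma P-P\equiv\al f(0)az^{\al-1}\tau^{\mu+k}$ modulo $I$. The projection $\pi$ fixes this term if $\al>1$ and kills it if $\al=1$.

In case (ii) we have, modulo $\m^{d+k+1}$,
\[
\sigma P\equiv\bigl(a+\tau^k\bar f(\chi,0)\dot a\bigr)\bigl(z+bz\tau^k+f_w(0)\tau^{k+1}\bigr)^\al\bigl(\tau+s\tau^{k+1}\bigr)^\mu .
\]
Discarding multiples of $\tau^{\mu+k+1}$ leaves
\[
\sigma P-P\equiv\bigl[(\al b+\mu s)a+\bar f(\chi,0)\dot a\bigr]z^\al\tau^{\mu+k}\mod I.
\]
The right side is divisible by $z\chi$, so $\pi$ fixes it, and \eqref{E:P} gives (ii).
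\end{proof}

\section{The stability group}\label{S:group}

Let $M$ satisfy \eqref{E:hyp}, with $p=0$ in normal coordinates. For $H\in\Aut(M,0)$, the lowest order terms of \eqref{E:rule} give
\begin{equation}\label{E:char}
\lambda^{\al'}\bar\lambda^{n'}r^{\mu'-1}=1\quad\text{for all }(\al',n',\mu')\in\Lambda_M .
\end{equation}
The Jacobian of $H$ at $0$ is triangular with diagonal $(\lambda,r)$. Hence $H\mapsto(\lambda/|\lambda|,r/|r|)$ is a homomorphism from $\Aut(M,0)$ to the finite group $N_M$. Its kernel is
\[
\Gamma=\{H\in\Aut(M,0):\lambda>0,\ r>0\}.
\]

\begin{lem}\label{L:first}
If $H\in\Gamma$ and $H\ne\id$, then $M$ is resonant, say of order $\kappa$, and $G=w+sw^\kappa+O(w^{\kappa+1})$ for some real $s\ne0$.
\end{lem}

\begin{proof}
If $r\ne1$, then by \eqref{E:char} the pair $(\log\lambda,\log r)$ is a nonzero solution of \eqref{E:system} with $j=1$. The lemma then holds with $\kappa=1$ and $s=r-1$.

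If $r=1$, then $\lambda=1$ by \eqref{E:char}, and $H\in\cG_1$ by Lemma~\ref{L:start}. Let $k$ be maximal with $H\in\cG_k$, and apply Proposition~\ref{P:basic} with $q'=q$. Distinct invariant pairs have distinct first entries, so one of them has first entry greater than $1$. For this pair, (i) gives $f(0)=0$. The bracket in (ii) therefore vanishes for every invariant pair, and its lowest order coefficient gives
\begin{equation}\label{E:bs}
\al'b+n'\bar b+(\mu'-k-1)s=0\quad\text{for all }(\al',n',\mu')\in\Lambda_M .
\end{equation}
Suppose that $s=0$. Then $b=0$, since $n\ne\al$. The vanishing of the bracket now gives $f(z,0)=0$, so $H\in\cG_{k+1}$, contrary to the choice of $k$. Thus $s\ne0$. By \eqref{E:bs}, $(\real b,s)$ solves \eqref{E:system} with $j=k+1$, and the lemma holds with $\kappa=k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $M$ is nonresonant, then $\Gamma$ is trivial by Lemma~\ref{L:first}, so $\Aut(M,0)$ embeds in $N_M$. As the group is finite, its elements have $|\lambda|=|r|=1$. This proves (a).

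Let $M$ be resonant of order $\kappa$. For $H\in\Gamma$, put $\ell(H)=\log r$ if $\kappa=1$, and let $\ell(H)$ be the coefficient of $w^\kappa$ in $G$ if $\kappa\ge2$. By Lemma~\ref{L:first}, $\ell\colon\Gamma\to(\R,+)$ is an injective homomorphism. An automorphism with trivial $\kappa$-jet lies in $\Gamma$ and has $\ell=0$. So $j_0^\kappa$ is injective on $\Aut(M,0)$. Its image is a finite union of cosets of $j_0^\kappa\Gamma$. It therefore suffices to show that $j^\kappa_0\Gamma$ is trivial or a closed one-parameter subgroup.

Let $H\in\Gamma$, $H\ne\id$. Let $E$ be the ring of finite sums $\sum p_i(t)c_i^{\,t}$ in a real variable $t$, with $p_i\in\C[t]$ and $c_i>0$. It is closed under complex conjugation. An element of $E$ that vanishes at all positive integers is zero, as one sees from the dominant term for $t\to+\infty$.

On each space $\C[[z,w]]/(z,w)^N$, the operator $h\mapsto h\circ H$ is triangular with positive eigenvalues $\lambda^ir^j$. By the Jordan form, each Taylor coefficient of the iterates $H^t$, $t=1,2,\dots$, is given by a unique element of $E$. These elements define a formal map $H^t$ for every real $t$, whose Jacobian is triangular with diagonal $(\lambda^t,r^t)$. Each coefficient of the mapping equation \eqref{E:map} for $H^t$ is an identity in $E$ that holds for all positive integers, hence for all $t$. So $H^t\in\Gamma$, and in the same way $\ell(H^t)=t\ell(H)$.

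Since $\ell$ is injective and $\ell(H)\ne0$, the map $t\mapsto H^t$ is an isomorphism from $\R$ onto $\Gamma$. The jet $j_0^\kappa H^t$ depends continuously on $t$. If a sequence $j^\kappa_0H^{t_i}$ converges in $J^\kappa_0(\C^2)$, then $t_i=\ell(H^{t_i})/\ell(H)$ converges. Hence $j^\kappa_0\Gamma$ is a closed subgroup isomorphic to $\R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:trivial}]
The group $N=N_M$ depends only on $\Lambda$. The hypersurface
\[
\imag w=\sum_{(\al',n',\mu')\in\Lambda}\real(z^{\al'}\bar z^{n'})(\real w)^{\mu'}
\]
has invariant set $\Lambda$, and it is preserved by $(\lambda z,rw)$ for all $(\lambda,r)\in N$. By Theorem~\ref{T:main}(a), it remains to decide when $N$ is trivial.

The only element of the form $(\lambda,1)$ in $N$ is $(1,1)$ exactly when the greatest common divisor is $1$. In that case, squaring shows that $(\lambda,-1)\in N$ forces $\lambda=\pm1$. Finally, $(1,-1)\notin N$ exactly when some $\mu'$ is even, and $(-1,-1)\notin N$ exactly when some $n'-\al'+\mu'$ is even.
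\end{proof}

\section{The normal form}\label{S:nf}

Let $M$ satisfy \eqref{E:hyp}, and fix a second triple $(\td\al,\td n,\td\mu)\in\Lambda_M$. Let $(\al_*,n_*,\mu_*)$ be one of the two triples, chosen so that $\al_*>1$. Write $D(j)$ for the determinant \eqref{E:D} of the second triple, and put
\[
K=\{k\in\N:k\ge1,\ D(k+1)=0\}.
\]
If the quotient in \eqref{E:frac} for the second triple is defined and is an integer $\kappa\ge2$, then $K=\{\kappa-1\}$. Otherwise $K$ is empty. Let
\[
C=\{(\lambda,r)\in\C^*\times\R^*:\lambda^\al\bar\lambda^nr^{\mu-1}=1\},
\]
and define $\td C$ in the same way from the second triple.

\subsection{Preliminary normalization}

Maps $(F(z),rw)$ with $r\in\R^*$ preserve normality of the coordinates. Write $q_{\al,\mu}=a_0\psi^n$ with $\psi=\chi+O(\chi^2)$. By \eqref{E:rule}, pulling back by $(\bar\psi^{-1}(\lambda z),w)$ turns this coefficient into $a_0\lambda^\al\bar\lambda^n\chi^n$. Since $n\ne\al$, we can choose $\lambda$ to make it $2i\chi^n$.

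A change of normal coordinates that keeps this form has $(\lambda,r)\in C$, and linear maps realize all of $C$. Such a change multiplies the leading coefficient of $q_{\td\al,\td\mu}$ by $\lambda^{\td\al}\bar\lambda^{\td n}r^{\td\mu-1}$. Now $C$ is the product of the finite group $C\cap({\sf U}(1)\times\{\pm1\})$ and the group $\{(t^{1-\mu},t^{\al+n}):t>0\}$. On the latter the multiplier is $t^{D(1)}$. We can therefore arrange that
\begin{equation}\label{N0}
q_{\al,\mu}=2i\chi^n,\qquad q_{\td\al,\td\mu}=2ic\eps\chi^{\td n}+O(\chi^{\td n+1}),
\end{equation}
where $\eps\in{\sf U}(1)$ has the least possible argument in $[0,2\pi)$, $c>0$, and $c=1$ if $D(1)\ne0$. So chosen, $c$ and $\eps$ are invariants of $M$. Any map between two systems of normal coordinates satisfying \eqref{N0} has $(\lambda,r)\in C\cap\td C$.

\subsection{Construction of the normalization map}

Following \cite{ELZ}, we say that $q$ is in \emph{normal form} if \eqref{N0} holds and, for every $k\ge1$,
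\begin{gather}
q^{(n_*)}_{\al_*-1,\mu_*+k}(0)=0,\label{N1}\\
q_{\al,\mu+k}\text{ is a polynomial of degree less than }n,\label{N2}\\
\imag\bigl(\eps^{-1}q^{(\td n)}_{\td\al,\td\mu+k}(0)\bigr)=0\quad\text{if }k\notin K.\label{N3}
\end{gather}
The next result is \cite[Theorem~14]{ELZ}.

\begin{thm}\label{T:nf}
There are formal normal coordinates in which $M$ is in normal form. A change $(F,G)$ from one such system to any other has $(F_z(0),G_w(0))\in C\cap\td C$. It is uniquely determined by $F_z(0)$, $G_w(0)$ and $\real G_{w^{k+1}}(0)$ for $k\in K$.
\end{thm}

We first check that there are enough maps preserving normality. This is the usual construction of normal coordinates from a transversal curve.

\begin{lem}\label{L:exist}
Let $M'$ be given in normal coordinates with $q'\in\m^2$, and let $k\ge1$, $f\in\C[[z]]$ and $s\in\R$. There is $H\in\cG_k$ with $F=z+w^kf(z)$ such that $(z,w)$ are normal coordinates for $H^{-1}(M')$, and such that $G=w+sw^{k+1}$ if $f(0)=0$.
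\end{lem}

\begin{proof}
Put $h(t)=t+st^{k+1}$, $\gamma_1(t)=f(0)t^k$ and $\gamma_2=h+i\varphi'(\gamma_1,\bar\gamma_1,h)$. Define
\[
G(z,w)=Q'\bigl(F(z,w),\bar\gamma_1(w),\bar\gamma_2(w)\bigr).
\]
The linear part of $G$ is $w$, so $H$ is invertible. If $f(0)=0$, then $G=h(w)$. The real curve $(\gamma_1,\gamma_2)$ lies in $M'$, so $G(0,w)=\gamma_2(w)$. Hence the defining series
\[
G(z,w)-Q'\bigl(F(z,w),\bar F(\chi,\tau),\bar G(\chi,\tau)\bigr)
\]
of $H^{-1}(M')$ vanishes for $\chi=0$, $\tau=w$. This real hypersurface is therefore tangent to $\imag w=0$, and its graphing function satisfies $\varphi(z,0,\tau)=0$. By reality, the coordinates are normal. Lemma~\ref{L:G} now gives $G\equiv\bar\gamma_2(w)\equiv w$ modulo $w^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nf}]
Assume \eqref{N0}, and consider a change of normal coordinates $H\in\cG_k$. By Proposition~\ref{P:basic}(i) and \eqref{E:chain}, it does not affect \eqref{N0}, nor the conditions \eqref{N1}--\eqref{N3} of index less than $k$. It adds a fixed nonzero multiple of $f(0)$ to the left side of \eqref{N1}.

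Suppose that $f(0)=0$, and write $f(z,0)=bz+\sum_{j\ge2}f_jz^j$. By Proposition~\ref{P:basic}(ii), $H$ adds to $q_{\al,\mu+k}$ the series
\begin{equation}\label{E:L1}
2i\Bigl[\bigl(\al b+n\bar b+(\mu-k-1)s\bigr)\chi^n+n\sum_{j\ge2}\bar f_j\chi^{n+j-1}\Bigr],
\end{equation}
and it adds to the left side of \eqref{N3} the number
\begin{equation}\label{E:L2}
2c\,\td n!\,\bigl[(\td\al+\td n)\real b+(\td\mu-k-1)s\bigr].
\end{equation}
Since $n\ne\al$, for each fixed $s$ the expression \eqref{E:L1} takes every value in $\chi^n\C[[\chi]]$ for exactly one $f(z,0)$. The real part of the coefficient of $\chi^n$ in the first bracket and the second bracket are linear forms in $(\real b,s)$ with determinant $D(k+1)$. So if $k\notin K$, the pair \eqref{E:L1}, \eqref{E:L2} takes every value in $\chi^n\C[[\chi]]\times\R$ for exactly one $(f(z,0),s)$.

\emph{Existence.} Start from \eqref{N0}. For $k=1,2,\dots$ in turn, apply two maps from Lemma~\ref{L:exist}. The first has constant $f$ and achieves \eqref{N1}. The second has $f(0)=0$ and achieves \eqref{N2} and \eqref{N3}. The maps of step $k$ equal the identity modulo $w^k$, so the compositions converge formally. Each coefficient of the transformed equation depends on finitely many coefficients of the map. Hence the limit puts $M$ in normal form.

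\emph{Uniqueness.} Let $H_1$ and $H_2$ send hypersurfaces $M_1$ and $M_2$ in normal form to $M$, and suppose that they have the same data. Then $H=H_2^{-1}\circ H_1$ sends $M_1$ to $M_2$, and $H\in\cG_1$ by Lemma~\ref{L:start}. Suppose that $H\in\cG_k$. Condition \eqref{N1} for $M_1$ and $M_2$ gives $f(0)=0$, and \eqref{N2} shows that \eqref{E:L1} vanishes. If $k\notin K$, then \eqref{E:L2} vanishes as well. If $k\in K$, then $G_1=G_2\circ H$ and $G_2=rw+O(w^2)$ give
\[
G_1(0,w)=G_2(0,w)+rs\,w^{k+1}+O(w^{k+2}),
\]
so $s=0$ because the data agree. In either case $f(z,0)=0$ and $s=0$, that is, $H\in\cG_{k+1}$. By induction, $H=\id$.
\end{proof}

\end{document}
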